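\documentclass[10pt,a4paper,oneside,reqno]{amsart}
\usepackage[totalwidth=14.5cm,totalheight=22.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\minko}{\mathbb{R}^{1,2}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\DD}{\mathbb{D}^2}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\HP}{\mathbb{HP}^3}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\Th}[1]{\lVert #1\rVert_{\mathrm{Th}}}
\newcommand{\crn}[1]{\lVert #1\rVert_{cr}}

\begin{document}

\title[Boundary values of infinitesimal earthquakes]{Boundary values of infinitesimal earthquakes and optimal bounds for the width}
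\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every left infinitesimal earthquake of the hyperbolic plane has a boundary value, possibly infinite, at every point of the circle, and that these values determine it. The functions that occur are exactly the lower semicontinuous ones that are finite on a dense set. This gives Diaf's infinitesimal earthquake theorem, uniqueness included, under a necessary and sufficient hypothesis. We then find both optimal constants in the comparison between the Half-pipe width of a vector field and the Thurston norm of its earthquake measure. They are $\frac12\coth\frac12$ and the inverse of a root $3.01605\ldots$ of an explicit cubic. We also obtain the optimal bound of the cross-ratio norm by the Thurston norm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Thurston's \textit{earthquake theorem} \cite{Thurston} extends each orientation-preserving homeomorphism of the circle to an essentially unique left earthquake of $\HH$. Conversely, each earthquake has such a homeomorphism as boundary value, so the theorem classifies all earthquakes. Mess \cite{Mess} explained earthquakes by means of convex hulls in Anti-de Sitter space. He also associated convex domains of Minkowski space to measured laminations, a construction carried out in full generality by Benedetti and Bonsante \cite{BB}.

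The infinitesimal theory replaces homeomorphisms by vector fields and isometries by Killing fields. Gardiner \cite{Gardiner} proved an earthquake theorem for Zygmund vector fields; see also \cite{GHL,Hu}. Bonsante and Seppi \cite{BS} identified the earthquake measure of such a field with the lamination of Mess. Using convex hulls in \textit{Half-pipe space} $\HP$, Diaf \cite[Theorems 1.1 and 1.2]{Diaf} proved existence and uniqueness for continuous vector fields, and existence, with radial convergence, for semicontinuous ones. He also compared the \textit{width} of the convex hull with the Thurston and cross-ratio norms. Further work in this area includes \cite{Diaf2}, on harmonic Lagrangian extensions, and \cite{McMullen}, on earthquakes with smooth boundary values.

\subsection{Main results}
Our first aim is to classify all infinitesimal earthquakes by their boundary values. We work in the Klein disk $\DD\subset\mathbb C$, and we write a vector field on the circle as $X(z)=iz\phi(z)$, where $\phi$ is its \textit{support function}. A function $\phi:\Sone\to\R\cup\{+\infty\}$ is \textit{admissible} if it is lower semicontinuous and finite on a dense set.

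We say that $\eta\in\DD$ tends to $z\in\Sone$ \textit{nontangentially} if $|\eta-z|/(1-|\eta|)$ stays bounded. This includes the radial approach of \cite{Diaf}, along segments ending at $z$. A vector field $\E$ on $\DD$ has \textit{boundary value} $\phi$ if, for every $z\in\Sone$, as $\eta\to z$ nontangentially,
$$\E(\eta)\to iz\phi(z)\quad\text{if }\phi(z)<+\infty,\qquad \E(\eta)\cdot i\eta\to+\infty\quad\text{if }\phi(z)=+\infty .$$
The dot denotes the Euclidean scalar product.

\begin{theorem}\label{TH1}
\leavevmode
\begin{enumerate}
\item Every left infinitesimal earthquake of $\HH$ has a boundary value, and this boundary value is admissible.
\item Every admissible function $\phi$ is the boundary value of a left infinitesimal earthquake $\E$. The lamination of $\E$ is unique, and so is $\E$ outside the leaves where it is discontinuous. On each of these leaves, the possible choices form a compact segment of Killing fields.
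\item If $\phi(z)<+\infty$, then $\E(\eta)\to iz\phi(z)$ as $\eta\to z$ without restriction if and only if $\phi$ is continuous at $z$.
\end{enumerate}
\end{theorem}

Changing signs gives the statement for right infinitesimal earthquakes. For finite boundary values we get the following.

\begin{cor}\label{cor1}
A vector field on $\Sone$ is the radial extension of a left (resp.\ right) infinitesimal earthquake if and only if it is lower (resp.\ upper) semicontinuous. The infinitesimal earthquake is then unique in the sense of Theorem \ref{TH1}.
\end{cor}

The existence part of the corollary is \cite[Theorem 1.2]{Diaf}. Uniqueness for semicontinuous fields was not obtained there; see the last remark of \cite[Section 4.4]{Diaf}. The nontangential regions cannot be enlarged, and uniqueness fails if a single point of the circle is omitted (Remark \ref{rem:sharp}).

Our second aim is the quantitative form of the theorem. Let $X$ be continuous, with width $w(X)$, cross-ratio norm $\crn X$ and infinitesimal earthquake measure $\lambda$. The known estimates are
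\begin{equation}\label{old}
\Th\lambda\le\frac{2\sqrt2}{1-\tanh 1}\,w(X),\qquad w(X)\le\frac83\crn X,\qquad \crn X\le\frac{2(3e-1)}{e-1}\Th\lambda .
\end{equation}
The first two form \cite[Theorem 1.3]{Diaf}. The third is due to Hu \cite{Hu}, with the constant recorded in \cite[Section 7]{Diaf}. Let $C_0=3.01605\ldots$ be the positive solution of
\begin{equation}\label{cubic}
\frac{C_0^2-4}{16}+\frac{C_0-2}{C_0+2}=\sinh\frac12 .
\end{equation}

\begin{theorem}\label{TH2}
Let $X$ be a continuous vector field on $\Sone$, and let $\lambda$ be the measure of its left (or right) infinitesimal earthquake. Then
\begin{equation}\label{main1}
\frac1{C_0}\Th\lambda\le w(X)\le\frac12\coth\Big(\frac12\Big)\Th\lambda ,
\end{equation}
and both constants are optimal. The first inequality is an equality for a lamination with three leaves. Moreover
\begin{equation}\label{main2}
\frac12\crn X\le w(X)\le\frac1{\sqrt2}\crn X .
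\end{equation}
The constant $\frac12$ in \eqref{main2} is optimal, and so is the constant in the resulting inequality $\crn X\le\coth(\frac12)\Th\lambda$.
\end{theorem}

Thus the three constants in \eqref{old}, about $11.86$, $2.67$ and $8.33$, become about $3.016$, $0.707$ and $2.164$, and the first and third cannot be improved. We do not determine the best value of the second one. By \eqref{main2} it lies in $[\frac12,\frac1{\sqrt2}]$. The first inequality of \eqref{main1} can be compared with the bounds on the bending of convex hull boundaries in $\mathbb H^3$, see \cite{BCY} and the references there.

\subsection{The strategy of the proof}
Killing fields correspond to affine functions on $\DD$. The affine functions attached to the strata of a left infinitesimal earthquake are support planes of a single convex function, whatever the behavior at infinity. Theorem \ref{TH1} follows from the boundary behavior of this function. Existence uses the convex hull construction of \cite{Diaf}, and uniqueness is a form of Thurston's argument, which is also used there. The dictionary between semicontinuous functions, convex domains and laminations is well known \cite{BB,BS,BSS}. What we add is that the function can always be read from the limits of the vector field.

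For Theorem \ref{TH2} we first prove two exact formulas for the width, one in terms of cross-ratios and one in terms of $\lambda$. Short arguments then give everything except the constant $C_0$. To find $C_0$, we integrate the normals of the leaves that cross a unit segment. This produces a spacelike curve in Minkowski space whose length is the measure of the segment, and the bound on the width forces the curve to avoid an explicit obstacle. We then find the greatest possible length of such a curve.

\subsection{Organization of the paper}
Section \ref{sec2} fixes the notation. Theorem \ref{TH1} is proved in Section \ref{sec3}. Section \ref{sec4} contains the formulas for the width and the upper bounds on it. In Section \ref{sec5} we prove the first inequality of \eqref{main1} and construct the extremal lamination.

\section{Preliminaries on Half-pipe geometry and infinitesimal earthquakes}\label{sec2}

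\subsection{Killing fields and spacelike planes}
Let $\minko$ be $\R^3$ with the form $\inner{x,y}=-x_0y_0+x_1y_1+x_2y_2$, and put $|v|=\sqrt{\inner{v,v}}$ for spacelike $v$. Radial projection identifies the hyperboloid $\HH$ with $\{1\}\times\DD$. A vector $\sigma\in\minko$ defines the affine function $a(\eta)=\inner{(1,\eta),\sigma}$, whose graph is a spacelike plane of $\HP=\DD\times\R$. Through the Minkowski cross product it also defines a Killing field \cite[Section 2]{Diaf}, which in the Klein model is
\begin{equation}\label{killing}
\Lambda_a(\eta)=i\big(a(\eta)\,\eta+(1-|\eta|^2)\nabla a\big).
\end{equation}
Indeed $a=1$ gives the rotation about the origin, and the coordinate functions give the translations along the two coordinate axes. If $a\ne0$ vanishes somewhere in $\DD$, then $\Lambda_a$ is hyperbolic with axis $\{a=0\}$, and it translates to the left as seen from $\{a<0\}$ to $\{a>0\}$.

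\subsection{Convex hulls and width}
For an admissible $\phi$, let $\phi^-:\overline{\DD}\to\R\cup\{+\infty\}$ be the supremum of the affine functions $a$ with $a\le\phi$ on $\Sone$. The next lemma is standard, see \cite[Section 4]{NS}.

\begin{lemma}\label{envelope}
The function $\phi^-$ is equal to $\phi$ on $\Sone$ and is finite on $\DD$. If $a\le\phi$ is affine, then $\{\phi^-=a\}$ is the convex hull of $\{z\in\Sone:\phi(z)=a(z)\}$.
\end{lemma}

\begin{proof}
The function $\phi$ is lower semicontinuous and bounded below. So if $c<\phi(z)$, the affine function $c-N(1-z\cdot\eta)$ lies below $\phi$ for large $N$. Hence $\phi^-=\phi$ on $\Sone$. Each point of $\DD$ lies in a triangle at whose vertices $\phi$ is finite, so $\phi^-$ is finite on $\DD$.

By convexity, $\phi^-=a$ on the convex hull of the compact set $\{\phi=a\}$. If $\eta$ is outside this hull, take an affine function $b$ with $b(\eta)>0$ and $b<0$ on $\{\phi=a\}$. On $\Sone\cap\{b\ge0\}$ the function $\phi-a$ has a positive lower bound. Thus $a+\varepsilon b\le\phi$ for small $\varepsilon>0$, and $\phi^-(\eta)>a(\eta)$.
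\end{proof}

If $X(z)=iz\phi(z)$ is continuous, put $\phi^+=-(-\phi)^-$. The graphs of $\phi^\pm$ bound the convex hull of the graph of $\phi$. The distance along the fiber between $(\eta,h)$ and $(\eta,h')$ in $\HP$ is $|h-h'|/\sqrt{1-|\eta|^2}$, and the \textit{width} of $X$ is
$$w(X)=\sup_{\eta\in\DD}\frac{\phi^+(\eta)-\phi^-(\eta)}{\sqrt{1-|\eta|^2}} .$$
Pushing $X$ forward by an isometry, or adding a Killing field to it, moves the graph of $\phi$ by a projective transformation that preserves distances along fibers \cite[Section 2.3]{Diaf}.

For a cyclically ordered quadruple $Q=[a,b,c,d]$, let $\mathrm{cr}(Q)=\frac{(b-a)(d-c)}{(c-b)(d-a)}>0$, and let $X[Q]$ be the derivative of $\log\mathrm{cr}(Q)$ when the four points move with velocity $X$. It is unchanged when a Killing field is added to $X$. The \textit{cross-ratio norm} is $\crn X=\sup\{|X[Q]|:\mathrm{cr}(Q)=1\}$.

\subsection{Infinitesimal earthquakes}
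The \textit{strata} of a geodesic lamination are its leaves and its complementary components, called gaps. The closure of a stratum in $\overline{\DD}$ is the convex hull of its ideal points.

\begin{defi}\label{def:earthquake}
A vector field $\E$ on $\HH$ is a \textit{left infinitesimal earthquake} along a geodesic lamination if it coincides on each stratum $S$ with a Killing field $\Lambda_{a_S}$, and if for any two strata $S,S'$:
\begin{itemize}
\item $\Lambda_{a_{S'}}-\Lambda_{a_S}$ is zero only if $S$ and $S'$ lie in the closure of one stratum;
\item if it is not zero, it is hyperbolic, its axis weakly separates $S$ from $S'$, and it translates to the left as seen from $S$ to $S'$.
\end{itemize}
\end{defi}

This is the definition of \cite[Section 3.2]{Diaf}. We have worded the first condition so that two sides of a gap may both carry the Killing field of that gap, as happens in the convex hull construction. By the discussion after \eqref{killing}, the second condition is equivalent to
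\begin{equation}\label{left}
a_{S'}\le a_S\ \text{ on }S,\qquad\text{for all strata }S,S'.
\end{equation}

\section{Proof of the infinitesimal earthquake theorem}\label{sec3}

Let $\E$ be a left infinitesimal earthquake. Its \textit{potential} is the convex, lower semicontinuous function $u=\sup_S a_S$ on $\overline{\DD}$.

\begin{lemma}\label{potential}
We have $u=a_S$ on $\overline S$ for each stratum $S$. The function $\phi=u|_{\Sone}$ is admissible, and $u=\phi^-$.
\end{lemma}

\begin{proof}
The first claim is \eqref{left}. In particular $\phi$ is finite at the ideal points of all strata. The convex hull of these points contains $\DD$, so they are dense in $\Sone$. As $a_S\le\phi$ for every $S$, we have $u\le\phi^-$. Conversely, an affine function $a\le\phi$ satisfies $a\le a_S$ at the ideal points of $S$, and hence on $S$. Therefore $\phi^-\le u$.
\end{proof}

\subsection{Extension to the boundary}

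\begin{prop}\label{extension}
The field $\E$ has boundary value $\phi=u|_{\Sone}$, and Theorem \ref{TH1}(3) holds.
\end{prop}

\begin{proof}
For $\eta$ in a stratum $S$, put $G(\eta)=\nabla a_S$. This is a subgradient of $u$ at $\eta$, and
\begin{equation}\label{formulaE}
\E(\eta)=i\big(u(\eta)\eta+(1-|\eta|^2)G(\eta)\big).
\end{equation}
Since $G(\eta)\cdot\eta\ge u(\eta)-u(0)$, we get
\begin{equation}\label{angular}
\E(\eta)\cdot i\eta\ge u(\eta)-(1-|\eta|^2)u(0).
\end{equation}
If $\phi(z)=+\infty$, the right-hand side tends to $+\infty$ as $\eta\to z$, by lower semicontinuity.

Suppose that $\phi(z)<+\infty$, and let $\eta\to z$ with $|\eta-z|\le N(1-|\eta|)$. The chord from $z$ through $\eta$ has length at least $(1-|\eta|^2)/|\eta-z|\ge1/N$. So its midpoint $\eta'$ stays in a compact subset of $\DD$, and $\eta=(1-t)z+t\eta'$ with $t\to0$. Convexity gives $\limsup u(\eta)\le\phi(z)$, and lower semicontinuity then gives $u(\eta)\to\phi(z)$.

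The disk $B_\eta$ of center $\eta$ and radius $(1-|\eta|)/2$ lies in the nontangential region with constant $2N+1$. Hence
\begin{equation}\label{gradient}
\tfrac12(1-|\eta|)\,|G(\eta)|\le\sup_{B_\eta}u-u(\eta)\longrightarrow0,
\end{equation}
and \eqref{formulaE} shows that $\E(\eta)\to iz\phi(z)$.

Assume moreover that $\phi$ is continuous at $z$, and let $\eta\to z$ in any way. The endpoints of the chord with midpoint $\eta$ tend to $z$, so again $u(\eta)\to\phi(z)$. Then \eqref{gradient} holds, and $\E(\eta)\to iz\phi(z)$. Conversely, suppose that this unrestricted limit holds. Given $\varepsilon>0$, we have $|\E(\eta)\cdot i\eta-\phi(z)|\le\varepsilon$ near $z$. Taking radial limits gives $|\phi(z')-\phi(z)|\le\varepsilon$ for all $z'\in\Sone$ near $z$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{TH1}]
Only (2) remains. Let $\phi$ be admissible and let $u=\phi^-$. Call \textit{face} a nonempty set $F_a=\{u=a\}\cap\DD$, where $a\le\phi$ is affine. The faces cover $\DD$, because $u$ is finite and convex there. By Lemma \ref{envelope}, each face is a complete geodesic or a convex region bounded by complete geodesics. If $a\ne b$, the line $\{a=b\}$ weakly separates $F_a$ from $F_b$. Hence the one-dimensional faces and the sides of the two-dimensional ones are pairwise disjoint or equal. Their union is the complement of the interiors of the faces, so it is closed. They form a geodesic lamination, and each face is the closure in $\DD$ of a stratum.

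For each stratum $S$, choose $a_S$ with $S\subset F_{a_S}$. Then \eqref{left} holds, and $a_S=a_{S'}$ only if $S$ and $S'$ lie in one face. We have obtained a left infinitesimal earthquake. Its potential equals $u$ on $\DD$. It also equals $u$ on $\Sone$, since the values of a lower semicontinuous convex function on $\Sone$ are its radial limits. By Proposition \ref{extension}, the boundary value is $\phi$.

Now let $\E$ be any left infinitesimal earthquake with boundary value $\phi$. By Proposition \ref{extension} and Lemma \ref{potential}, its potential is $u=\phi^-$. This function is affine on each gap. It is not affine near a point of a leaf. Otherwise two strata on opposite sides of that leaf would have the same affine function, contrary to Definition \ref{def:earthquake}. So $u$ determines the lamination.

At a point where $u$ is differentiable, $G=\nabla u$ and every selection of subgradients is continuous. By \eqref{formulaE}, $\E$ is continuous and determined by $u$ at such a point. Any other point lies on a leaf $\ell$. As $u$ is affine on $\ell$, the subdifferential of $u$ is the same at all points of $\ell$, and it is a nontrivial compact segment orthogonal to $\ell$. Its endpoints are the limits of $G$ from the two sides, so $\E$ is discontinuous along $\ell$. The vector $\nabla a_\ell$ must belong to this segment, and the construction above allows every choice.
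\end{proof}

Corollary \ref{cor1} follows, since radial limits are particular nontangential limits.

\begin{remark}\label{rem:sharp}
The function equal to $-1$ at one point and to $0$ elsewhere is admissible. So a nonzero infinitesimal earthquake can have boundary value zero at all points but one.

Next, let $\eta_n\to z$ with $|\eta_n-z|/(1-|\eta_n|)\to\infty$. The chords from $z$ through $\eta_n$ shrink to $z$. Moving them slightly and passing to a subsequence, we find disjoint closed caps of $\overline{\DD}$ that miss $z$, shrink to $z$, and contain $\eta_n$ in their interiors. Let $a_n$ be the affine function that vanishes on the chord of the $n$-th cap and has $a_n(\eta_n)=n$. Then $\sum_n\max(a_n,0)$ is the potential of a left infinitesimal earthquake whose boundary value is finite everywhere. By \eqref{angular}, $\E(\eta_n)$ is unbounded. Hence no tangential approach can be allowed in Theorem \ref{TH1}(1).
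\end{remark}

\section{Upper bounds for the width}\label{sec4}

From now on $X(z)=iz\phi(z)$ is continuous. We only treat its left infinitesimal earthquake; for the right one, replace $X$ by $-X$. Let $U$ be the $1$-homogeneous function on the closed future cone with $U(1,\eta)=\phi^-(\eta)$. For $x\in\HH$, let $\sigma_x\in\minko$ be the vector that defines the affine function of the stratum of $x$. Thus $U(x)=\inner{x,\sigma_x}$.

The \textit{infinitesimal earthquake measure} $\lambda$ is the bending measure of the graph of $\phi^-$. We use its standard description as the dual lamination of Mess (see \cite{Mess}, \cite[Chapter 3]{BB}, \cite[Section 2]{BS}): if $x,y\in\HH$ do not lie on atomic leaves, then
\begin{equation}\label{mess}
\sigma_y-\sigma_x=\int n_\ell\,d\lambda(\ell).
\end{equation}
The integral is over the leaves that cross $[x,y]$, and $n_\ell\in\minko$ is the unit normal of $\ell$ pointing towards $y$. The \textit{Thurston norm} $\Th\lambda$ is the supremum of $\lambda(I)$ over the closed geodesic segments $I$ of length one transverse to $\lambda$.

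\subsection{Two formulas for the width}
Write a unit speed geodesic as $\gamma(t)=\frac12(e^t\xi_++e^{-t}\xi_-)$, with $\xi_\pm$ lightlike. Suppose that $\gamma$ crosses a geodesic at time $t'$ with angle $\theta$, and let $n$ be the unit normal of the latter that points forward. Then
\begin{equation}\label{crossing}
\inner{\gamma(t),n}=\sinh(t-t')\sin\theta,\qquad\inner{\xi_\pm,n}=\pm e^{\mp t'}\sin\theta .
\end{equation}
Let $m_\gamma$ be the measure $\sin\theta\,d\lambda$ on the crossing times of the leaves of $\lambda$, and put
$$f_\gamma(t)=\tfrac12\big(e^tU(\xi_+)+e^{-t}U(\xi_-)\big)-U(\gamma(t)).$$
Consider the segment joining the two points of the graph of $\phi$ above the ends of $\gamma$. Then $f_\gamma(t)$ is the distance from the graph of $\phi^-$ to this segment, along the fiber over $\gamma(t)$.

\begin{prop}\label{formulas}
We have $f_\gamma(t)=\frac12\int_\R e^{-|t-t'|}\,dm_\gamma(t')$, and
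\begin{equation}\label{width}
w(X)=\sup_{\gamma,\,t}f_\gamma(t)=\sup_Q\frac{\sqrt{\mathrm{cr}(Q)}}{1+\mathrm{cr}(Q)}\,|X[Q]|,
\end{equation}
where $Q$ runs over all cyclically ordered quadruples.
\end{prop}

\begin{proof}
If $\gamma$ is a leaf, both sides of the first formula vanish. Otherwise, by continuity and a shift of the parameter, we may assume that $t=0$ and that $x=\gamma(0)$ is not on an atomic leaf. By \eqref{mess} and \eqref{crossing}, for $T>0$,
$$U(\gamma(T))-\inner{\gamma(T),\sigma_x}=\int_0^T\sinh(T-t')\,dm_\gamma(t').$$
Multiply by $2e^{-T}$ and let $T\to\infty$. This gives $U(\xi_+)-\inner{\xi_+,\sigma_x}=\int_0^\infty e^{-t'}dm_\gamma(t')$. Adding the corresponding identity for $\xi_-$ proves the first formula.

Given $Q=[a,b,c,d]$, lift its two diagonals to segments with endpoints on the graph of $\phi$. Let $D(Q)$ be their distance along the fiber over the crossing point. To compute it, move the crossing point to the origin, so that $Q=[1,e^{i\theta},-1,-e^{i\theta}]$. Then $\mathrm{cr}(Q)=\tan^2(\theta/2)$. Differentiating the logarithms of the four side lengths gives
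$$X[Q]=\tfrac12\big(\cot\tfrac\theta2+\tan\tfrac\theta2\big)\big(\phi(b)+\phi(d)-\phi(a)-\phi(c)\big).$$
Therefore
\begin{equation}\label{DQ}
D(Q)=\frac{\sin\theta}2\,|X[Q]|=\frac{\sqrt{\mathrm{cr}(Q)}}{1+\mathrm{cr}(Q)}\,|X[Q]| .
\end{equation}
All these segments lie in the convex hull, so $W:=\sup_QD(Q)\le\sup f_\gamma(t)\le w(X)$.

It remains to show that $w(X)\le W$. Fix a point of $\DD$. By Lemma \ref{envelope} and Carath\'eodory's theorem, it lies in two closed ideal triangles $\Delta^\pm$, possibly reduced to chords, such that $\phi^\pm$ is affine on $\Delta^\pm$. An extreme point of $\Delta^+\cap\Delta^-$ is either a point of $\Sone$, where $\phi^+=\phi^-$, or a transverse crossing of a side of $\Delta^+$ with a side of $\Delta^-$. In both cases
$$\phi^+(\eta)-\phi^-(\eta)\le W\sqrt{1-|\eta|^2}$$
holds at that point. On $\Delta^+\cap\Delta^-$ the left-hand side is affine and the right-hand side is concave. So the inequality holds on the whole of $\Delta^+\cap\Delta^-$.
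\end{proof}

\subsection{Zygmund vector field $\implies$ Finite width}

\begin{prop}\label{zygmund}
We have $\frac12\crn X\le w(X)\le\frac1{\sqrt2}\crn X$.
\end{prop}

\begin{proof}
The first inequality follows from \eqref{width}. For the second we use the classical doubling argument for Zygmund functions, with a suitable barrier. Assume that $\crn X\le1$. In the upper half-plane model, take $Q=[0,s,1,\infty]$ with $0<s<1$. After subtracting a Killing field, $X=V(x)\partial_x$ vanishes at $0$, $1$ and $\infty$. Then \eqref{DQ} reads $D(Q)=|V(s)|/\sqrt{s(1-s)}$. So we must show that $|V|\le B$ on $[0,1]$, where $B(s)=\sqrt{s(1-s)/2}$.

For $0<s\le\frac12$ the quadruple $[0,s,2s,\infty]$ has cross-ratio $1$, which gives $|2V(s)-V(2s)|\le s$. Also $s\le2B(s)-B(2s)$, because $\sqrt s+\sqrt{1-2s}\le\sqrt{2(1-s)}$. Thus
$$2\big(|V(s)|-B(s)\big)\le|V(2s)|-B(2s)\le\kappa:=\max_{[0,1]}\,(|V|-B).$$
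For $\frac12\le s<1$ the quadruple $[2s-1,s,1,\infty]$ gives the same bound by $\kappa$. Hence $2\kappa\le\kappa$, and $\kappa\le0$.
\end{proof}

\subsection{Bounded lamination $\implies$ Finite width}

\begin{prop}\label{upper}
We have $\crn X\le2w(X)\le\coth(\frac12)\Th\lambda$. The ratio $\crn X/\Th\lambda$ can be arbitrarily close to $\coth\frac12$, so both inequalities are optimal.
\end{prop}

\begin{proof}
Assume that $\Th\lambda\le1$, and fix $\gamma$. Write $m_\gamma$ as the image of Lebesgue measure on an interval under a nondecreasing, right-continuous function $t(r)$. Closed intervals of length one have $m_\gamma$-mass at most one, so $t(r+1)\ge t(r)+1$ whenever both are defined. Now
$$2f_\gamma(0)=\int_0^1\sum_je^{-|t(r+j)|}\,dr ,$$
where $j$ runs over the integers for which $t(r+j)$ is defined. For fixed $r$, let $\alpha$ be the least nonnegative number among the $t(r+j)$ and $-\beta$ the greatest negative one, with $\alpha$ or $\beta$ infinite if there is none. Then $\alpha+\beta\ge1$, and the sum is at most
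$$\frac{e^{-\alpha}+e^{-\beta}}{1-e^{-1}}\le\frac{1+e^{-\alpha-\beta}}{1-e^{-1}}\le\coth\frac12 .$$
The inequalities now follow from \eqref{width}.

For optimality, take $d>1$. Let $\lambda$ consist of the geodesics orthogonal to $\gamma$ at the times $jd$, $|j|\le N$, each with weight one. Then $\Th\lambda=1$. The ends of $\gamma$ and of the middle leaf form a quadruple $Q$ of cross-ratio $1$, and $|X[Q]|=2f_\gamma(0)=\sum_{|j|\le N}e^{-|j|d}$. This tends to $\coth\frac12$ as $N\to\infty$ and $d\to1$.
\end{proof}

\section{The optimal lower bound for the width}\label{sec5}

In this section we prove the remaining part of Theorem \ref{TH2}.

\begin{prop}\label{lower}
If $w(X)\le1$, then $\lambda(I)\le C_0$ for every transverse geodesic segment $I$ of length one.
\end{prop}

We will use the following constants:
\begin{gather*}
R=\sinh\tfrac12=0.521095\ldots,\qquad\rho_*=\tfrac12C_0=1.508025\ldots,\qquad k_*=\rho_*-1,\\
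\mu_*=\tfrac12(\rho_*^2+1)=1.637070\ldots,\qquad H_*=\mu_*-1,\qquad b_*=\sinh(\log\mu_*)=0.513111\ldots
\end{gather*}
Note that $\rho_*^2+H_*^2=\mu_*^2$, and that \eqref{cubic} is equivalent to
\begin{equation}\label{cubic2}
H_*+\frac{k_*^2}{H_*}=2R .
\end{equation}
Until the end of Section \ref{sec:periodic} we assume that $w(X)\le1$ and, for a contradiction, that
$$M:=\lambda(I)>2\rho_* .$$

\subsection{An obstacle problem in Minkowski space}
Orient $I$, and parametrize the leaves that meet it by their cumulated measure $r\in[0,M]$. An atomic leaf corresponds to an interval of values of $r$. Let $n(r)$ be the forward unit normal of the leaf $r$. The half-planes $\{\inner{\cdot,n(r)}>0\}$ decrease with $r$. The product of the unit normals of two nested half-planes is the hyperbolic cosine of the distance between their boundaries. Hence
\begin{equation}\label{products}
1\le\inner{n(r),n(r')}\le\cosh1 .
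\end{equation}
For an interval $J$, put $v_J=\int_Jn(r)\,dr$. By \eqref{products} this vector is spacelike, with $|v_J|\ge|J|$. Its half-plane is nested between those of the two endpoints of $J$. So for adjacent intervals $J,J'$ we have $\inner{v_J,v_{J'}}\ge|v_J||v_{J'}|$. In summary,
\begin{equation}\label{chords}
|J|\le|v_J|,\qquad|v_J|+|v_{J'}|\le|v_{J\cup J'}| .
\end{equation}

Write $v_{[0,M]}=2\mu\ee$ with $|\ee|=1$ and $\mu\ge M/2>1$. The curve
$$\sigma(r)=-\mu\ee+\int_0^rn(r')\,dr'$$
goes from $-\mu\ee$ to $\mu\ee$ and has length $M$. Let $\ell_0$ be the geodesic $\HH\cap\ee^\perp$. For $p\in\ell_0$ and $\sigma\in\minko$, put
$$A=\inner{p+\ee,\,\mu\ee-\sigma},\qquad B=\inner{p-\ee,\,-\mu\ee-\sigma}.$$

\begin{lemma}\label{obstacle}
For every $p\in\ell_0$ and every point $\sigma$ of the curve,
\begin{equation}\label{AB}
A>0\ \text{ and }\ B>0\quad\Longrightarrow\quad AB\le1 .
\end{equation}
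Consequently
\begin{equation}\label{obst}
\inner{p,\sigma}\ge\mu-\sqrt{1+\inner{\ee,\sigma}^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma=\sigma(r)$, and let $\gamma$ be the geodesic with $\xi_\pm=p\pm\ee$. Then $A=\int_r^M\inner{\xi_+,n}$ and $B=-\int_0^r\inner{\xi_-,n}$. Suppose that both are positive. By nesting, $\inner{\xi_+,n}>0$ on $[0,r]$ and $\inner{\xi_-,n}<0$ on $[r,M]$. So $\gamma$ crosses the leaf $r$, at some time $t$. It crosses the leaves that contribute positively to $A$ at times $t'\ge t$, and those that contribute positively to $B$ at times $t'\le t$. By \eqref{crossing} and Proposition \ref{formulas},
$$2\sqrt{AB}\le e^tA+e^{-t}B\le2f_\gamma(t)\le2 .$$
Finally, $A$ and $B$ are the two numbers $\mu-\inner{p,\sigma}\mp\inner{\ee,\sigma}$, so \eqref{AB} implies \eqref{obst}.
\end{proof}

We now mark three points on the curve. We use the following observation. For $v\in\ee^\perp$, the function $p\mapsto\inner{p,v}$ is bounded below on $\ell_0$ only if $v$ lies in the closed past cone, and its infimum is then $\sqrt{-\inner{v,v}}$.

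Let $\sigma_0$ be a point of the curve with $\inner{\ee,\sigma_0}=0$. By \eqref{obst}, $\sigma_0=-Hp_0$ with $p_0\in\ell_0$ and $H\ge\mu-1$. Both chords from $\sigma_0$ to the endpoints have length $\rho=\sqrt{\mu^2-H^2}$. By \eqref{chords},
\begin{equation}\label{middle}
2\rho_*<M\le2\rho\le2\sqrt{2\mu-1},\qquad\text{so that}\qquad\delta:=\mu-\mu_*>0 .
\end{equation}

Since $\rho>1$, there are points $\sigma_-$ before $\sigma_0$ and $\sigma_+$ after $\sigma_0$ such that the chords
$$v_-=\sigma_-+\mu\ee,\qquad v_+=\mu\ee-\sigma_+$$
have length one. We have $\inner{\ee,v_\pm}>0$ by \eqref{products}. By \eqref{obst} and the observation above, $\inner{\ee,v_\pm}=\cosh d_\pm$ for some $d_\pm\ge0$, and
$$\mu-\sinh d_\pm\le\sqrt{1+(\mu-\cosh d_\pm)^2}.$$
As $(\mu-\sinh d_\pm)^2-(\mu-\cosh d_\pm)^2=2\mu e^{-d_\pm}-1$, this forces $e^{d_\pm}\ge\mu$. Therefore
\begin{equation}\label{vpm}
v_\pm=\cosh d_\pm\,\ee\pm\sinh d_\pm\,p_\pm,\qquad p_\pm\in\ell_0,\qquad d_\pm\ge d:=\log\mu .
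\end{equation}

Parametrize $\ell_0$ by arc length from $p_0$, and write the parameters of $p_\pm$ as $q\pm s$. Put $P=\sinh d_+\sinh d_-$. The two end arcs of the curve have length at most one, so \eqref{products} gives
\begin{equation}\label{ends}
\inner{v_+,v_-}=\cosh d_+\cosh d_-+P\cosh2s\le\cosh1 .
\end{equation}
The middle expression is at least $\cosh(d_++d_-)$, and it equals $\cosh(d_+-d_-)+2P\cosh^2s$. Hence
\begin{equation}\label{distance}
d_++d_-\le1,\qquad P\cosh^2s\le R^2 .
\end{equation}
In particular $\mu_*<\mu\le e^{1/2}$ and $d_\pm\le1-\log\mu_*<0.51$.

\subsection{The position of the end chords}
The next lemma says that $p_+$ and $p_-$ are close to each other. Its proof is where the exact value of $C_0$ enters.

\begin{lemma}\label{twist}
We have $P\sinh^2s\le0.0033$.
\end{lemma}

\begin{proof}
Let $k_\pm$ be the length of the chord between $\sigma_0$ and $\sigma_\pm$. By \eqref{chords}, $k_\pm\le\rho-1$ and $k_++k_-\ge M-2>2k_*$. By \eqref{middle}, $\rho^2-\rho_*^2\le2\delta$. It follows that
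\begin{equation}\label{kpm}
|k_\pm-k_*|\le\rho-\rho_*\le\delta/\rho_* .
\end{equation}
Put
$$c_\pm=\cosh(q\pm s),\qquad b=\sinh d,\qquad g_\pm=\sinh d_\pm-b\ge0,\qquad\tau=\delta+\tfrac12(g_++g_-)>0 .$$
The chord between $\sigma_0$ and $\sigma_\pm$ is $\mu\ee\pm Hp_0-v_\pm$, so
$$k_\pm^2=\rho^2+1-2\mu\cosh d_\pm+2Hc_\pm\sinh d_\pm .$$
We have $\rho^2+1=2\mu\cosh d-H^2$ and $\cosh d_\pm-\cosh d=g_\pm\tanh\frac{d_\pm+d}2$. Thus
$$c_\pm=\frac{K_\pm+\omega_\pm g_\pm}{b+g_\pm},\qquad\text{where}\quad K_\pm=\frac{H^2+k_\pm^2}{2H},\quad\omega_\pm=\frac\mu H\tanh\frac{d_\pm+d}2 .$$
From $\mu_*<\mu\le e^{1/2}$, $\ \mu-1\le H\le\sqrt{e-\rho_*^2}$, $\ \log\mu_*\le\frac12(d_\pm+d)\le\frac12$ and \eqref{kpm}, we obtain in turn
\begin{gather*}
0.513\le b\le0.522,\qquad0.637\le H\le0.667,\qquad0.5\le k_\pm\le0.516,\\
0.514\le K_\pm\le0.534,\qquad0.98\le K_\pm/b\le1.05,\qquad1.1\le\omega_\pm\le1.2 .
\end{gather*}
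Consequently
\begin{equation}\label{cpm}
0\le c_\pm-\frac{K_\pm}b=\frac{\omega_\pm-K_\pm/b}{b+g_\pm}\,g_\pm\le\frac{g_\pm}2 .
\end{equation}

We first estimate the difference of $c_+$ and $c_-$. By \eqref{kpm}, $|k_+^2-k_-^2|\le4k_*\delta/\rho_*\le1.35\,\delta$. So \eqref{cpm} gives
\begin{equation}\label{difference}
2|\sinh q\sinh s|=|c_+-c_-|\le\frac{1.35\,\delta}{2Hb}+\frac{g_++g_-}2\le2.08\,\tau .
\end{equation}

Next we estimate their sum. The function $H+k_*^2/H$ has derivative at least $0.36$ for $H\ge H_*$, and we have $H\ge H_*+\delta$. Using \eqref{cpm}, the inequality $k_++k_->2k_*$ and \eqref{cubic2}, we get
$$2\cosh q\cosh s=c_++c_-\ge\frac1b\Big(H+\frac{k_*^2}H\Big)\ge\frac{2R+0.36\,\delta}b .$$
Moreover $\cosh^2s\le R^2/P$ by \eqref{distance}, and
\begin{equation}\label{Plower}
P=(b+g_+)(b+g_-)\ge b^2\big(1+1.9(g_++g_-)\big).
\end{equation}
Hence $\cosh^2q\ge(1+0.18\,\delta/R)^2\big(1+1.9(g_++g_-)\big)\ge1+0.69\,\tau$. Since $\tau>0$, comparison with \eqref{difference} yields
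$$\sinh^2s\le\frac{1.04^2}{0.69}\,\tau\le1.6\,\tau .$$

Finally, $b=\frac12(\mu-\mu^{-1})\ge b_*+0.68\,\delta$, because $\frac12(1+e^{-1})>0.68$. With \eqref{Plower} this gives $P\ge b_*^2(1+2.6\,\tau)\ge b_*^2(1+1.6\sinh^2s)$. By \eqref{distance},
$$1+2.6\sinh^2s\le\frac{P\cosh^2s}{b_*^2}\le\frac{R^2}{b_*^2}<1.0314 .$$
Thus $\sinh^2s<0.0121$, and $P\sinh^2s\le R^2\sinh^2s<0.0033$.
\end{proof}

\subsection{A periodic test function}\label{sec:periodic}

\begin{proof}[Proof of Proposition \ref{lower}]
Replace the two end arcs of the curve by their chords $v_\pm$. The new curve has the same endpoints, and its length $M'$ is at least $M$. Its unit tangent, still written $n(r)$, equals $v_-$ on $[0,1]$ and $v_+$ on $[M'-1,M']$, and the half-planes are still nested. The new curve also satisfies \eqref{AB}. Indeed, at $\sigma=\mu\ee-\nu v_+$ with $0\le\nu\le1$, formula \eqref{vpm} gives $A\le\nu e^{-d_+}$ and $B\le2\mu-\nu e^{d_+}$. If $A$ and $B$ are positive, then $AB\le2\nu-\nu^2\le1$. The other end is symmetric.

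\medskip\noindent\textit{Step 1: coordinates along a geodesic.}
Let $p\in\ell_0$ be proportional to $\sinh d_+\,p_++\sinh d_-\,p_-$, and complete $(p,\ee)$ to an orthonormal basis $(p,\ee,\ee')$. Then $\inner{v_+,\ee'}=\inner{v_-,\ee'}=:Y$. The distances $s_\pm$ from $p$ to $p_\pm$ have sum $2|s|$, and $|Y|=\sinh d_\pm\sinh s_\pm$. By Lemma \ref{twist},
\begin{equation}\label{Ysmall}
Y^2=P\sinh s_+\sinh s_-\le P\sinh^2s\le0.0033 .
\end{equation}

Let $\gamma(t)=\cosh t\,p+\sinh t\,\ee$. As $|Y|<1$ and $\inner{v_\pm,\ee}>0$, the geodesic $\gamma$ crosses $v_-^\perp$ and $v_+^\perp$ in the forward direction. By nesting it crosses every $n(r)^\perp$. So we can write
$$n(r)=\frac{\gamma'(t)+\sinh\zeta\,\ee'}{\cosh\zeta},$$
where $\zeta=\zeta(r)$ and the crossing time $t=t(r)$ is nondecreasing. The condition $\inner{n(r),n(r')}\ge1$ says that $|\zeta(r)-\zeta(r')|\le|t(r)-t(r')|$. Thus $\zeta$ is a $1$-Lipschitz function of $t$. The vectors $v_\pm$ have coordinates $(t_\pm,\zeta_0)$, where
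$$\tanh\zeta_0=Y,\qquad t_-<0<t_+,\qquad\cosh t_\pm=\cosh d_\pm\cosh\zeta_0 .$$
Put $\Delta=\frac12(t_+-t_-)$. Then $\inner{v_+,v_-}=1+2\sinh^2\Delta/\cosh^2\zeta_0$, so \eqref{ends} gives $\sinh\Delta\le R\cosh\zeta_0$. It follows that
\begin{equation}\label{Delta}
\sinh\tfrac\Delta2\le\sinh\tfrac14\,\cosh\zeta_0 .
\end{equation}
This is clear if $\Delta\le\frac12$; otherwise divide by $2\cosh\frac\Delta2\ge2\cosh\frac14$.

Let $m$ be the image of the measure $dr/\cosh\zeta$ under $t(r)$. It is supported in $[t_-,t_+]$, and has atoms of mass at least $1/\cosh\zeta_0$ at $t_\pm$. Since $\int n\,dr=2\mu\ee$, we have
\begin{equation}\label{moments}
\int e^{\pm t}\,dm=2\mu,\qquad\int\sinh\zeta\,dm=0,\qquad\int\cosh\zeta\,dm=M' .
\end{equation}

\medskip\noindent\textit{Step 2: bounds for $f(t)=\frac12\int e^{-|t-t'|}dm(t')$.}
We claim that
\begin{equation}\label{fbounds}
f\le1,\qquad f(t_\pm)\le\frac1{\cosh^2\zeta_0}.
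\end{equation}
At the point of parameter $r$ on the curve, $A$ is the integral of $e^{-t}/\cosh\zeta$ over $[r,M']$, and $B$ is the integral of $e^{t}/\cosh\zeta$ over $[0,r]$. So $2f(t)\le e^tA+e^{-t}B$ for all $t$ and $r$. Given $t$, choose $r$ such that these two terms are equal. Then $f(t)\le\sqrt{AB}\le1$ by \eqref{AB}.

Next, $f(t_\pm)=\mu e^{-|t_\pm|}\le e^{d_\pm-|t_\pm|}$ by \eqref{moments} and \eqref{vpm}. From $d_\pm<0.51$ and \eqref{Ysmall} we get $\cosh t_\pm<1.14$, so $\tanh|t_\pm|<\frac12$. Hence
$$\log\cosh\zeta_0=\int_{d_\pm}^{|t_\pm|}\tanh t\,dt\le\tfrac12\big(|t_\pm|-d_\pm\big),$$
which proves the claim.

\medskip\noindent\textit{Step 3: the test function.}
As $\zeta(t_-)=\zeta(t_+)$, we can extend $\zeta$ to a $1$-Lipschitz function on $\R$ with period $2\Delta$. The function $\zeta(t+\Delta)-\zeta(t)$ changes sign when $t$ increases by $\Delta$, so it vanishes at some $t_0$. Thus $\zeta$ takes a single value $\zeta_1$ on $t_0+\Delta\mathbb Z$, and
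\begin{equation}\label{psi}
\cosh(\zeta(t)-\zeta_1)\le\psi(t):=\cosh\big(\mathrm{dist}(t,t_0+\Delta\mathbb Z)\big).
\end{equation}
Take $h\in[-\frac\Delta2,\frac\Delta2)$ with $t_--h\in t_0+\Delta\mathbb Z$. Then $\psi(t_\pm)=\cosh h$, and the corners of $\psi$ in $(t_-,t_+]$ are $t_1=t_--h+\frac\Delta2$ and $t_2=t_1+\Delta$. On $[t_-,t_+]$ we have
$$\psi(t)=\sinh\tfrac\Delta2\,\big(e^{-|t-t_1|}+e^{-|t-t_2|}\big)+\tfrac12e^{h}e^{-|t-t_+|}+\tfrac12e^{-h}e^{-|t-t_-|}.$$
Indeed, both sides equal $\cosh(t-t_-+h)$ on $[t_-,t_1]$, both solve $\psi''=\psi$ away from the corners, and both derivatives jump by $-2\sinh\frac\Delta2$ at an interior corner. Integrating and using \eqref{fbounds}, we get
\begin{align*}
\int\psi\,dm&=2\sinh\tfrac\Delta2\,\big(f(t_1)+f(t_2)\big)+e^hf(t_+)+e^{-h}f(t_-)\\
&\le4\sinh\tfrac\Delta2+\frac{2\cosh h}{\cosh^2\zeta_0}.
\end{align*}
Put $y=\zeta_1-\zeta_0$. At $t_\pm$, the two sides of \eqref{psi} differ by $\cosh h-\cosh y\ge0$, and $m$ has an atom of mass at least $1/\cosh^2\zeta_0$. By \eqref{moments} and \eqref{Delta}, we conclude that
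$$M'\cosh(y+\zeta_0)=\int\cosh(\zeta-\zeta_1)\,dm\le4\sinh\tfrac14\,\cosh\zeta_0+\frac{2\cosh y}{\cosh^2\zeta_0}.$$

\medskip\noindent\textit{Step 4: the contradiction.}
Divide by $\cosh\zeta_0=(1-Y^2)^{-1/2}$ and use $M'>C_0$. This gives
$$\alpha\cosh y+C_0Y\sinh y<4\sinh\tfrac14,\qquad\text{where }\ \alpha=C_0-2(1-Y^2)^{3/2}.$$
By \eqref{Ysmall}, $\alpha\ge1.016+2.99\,Y^2$. As $C_0^2<9.1$, it follows that
$$\alpha^2-C_0^2Y^2\ge1.032-3.03\,Y^2>1.022 .$$
But $\alpha\cosh y+C_0Y\sinh y\ge\sqrt{\alpha^2-C_0^2Y^2}$ for every $y$, while $16\sinh^2\frac14=1.02100\ldots$ This is a contradiction.
\end{proof}

\subsection{The extremal lamination}
The lamination below has the shape of the letter Z: its middle leaf shares one endpoint with each of the other two.

\begin{prop}\label{extremal}
There is a continuous vector field $X$ with $w(X)=1$ whose measure $\lambda$ has three leaves and satisfies $\Th\lambda=C_0$.
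\end{prop}

\begin{proof}
In this proof $\rho,\mu,H$ stand for $\rho_*,\mu_*,H_*$. Put $T=\cosh(\log\mu)$ and $Y=(\rho T-\mu)/H=0.0908\ldots$ Equation \eqref{cubic2} says that $R=(\mu T-\rho)/H$. Together with $\rho^2+H^2=\mu^2$, this gives
\begin{equation}\label{identities}
R^2-Y^2=T^2-1,\qquad HT+\rho Y=\mu R,\qquad H+\mu Y=\rho R .
\end{equation}
In an orthonormal basis $(p,\ee,\ee')$ with $p\in\HH$, consider the unit spacelike vectors
$$n_\pm=\pm R\,p+T\ee-Y\ee',\qquad n_0=\frac{\rho\,\ee+H\ee'}\mu .$$
They satisfy $\inner{n_0,n_\pm}=1$ and $\inner{n_+,n_-}=1+2R^2=\cosh1$. So the geodesics $n_-^\perp$, $n_0^\perp$, $n_+^\perp$ are disjoint, and the outer two are at distance one. The geodesic $\cosh t\,p+\sinh t\,\ee$ crosses them in this order, so the middle one separates the other two.

Give the outer leaves the weight $\alpha=H/R=1.222\ldots$ and the middle leaf the weight $\alpha_0=2\mu Y/R=0.570\ldots$ By \eqref{identities},
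$$\alpha(n_-+n_+)+\alpha_0n_0=2\mu\ee,\qquad\Th\lambda=2\alpha+\alpha_0=2\rho=C_0 .$$
This $\lambda$ is the measure of the continuous vector field $X$ whose homogeneous potential is
$$U(x)=-\mu\inner{x,\ee}+\alpha\max(\inner{x,n_-},0)+\alpha_0\max(\inner{x,n_0},0)+\alpha\max(\inner{x,n_+},0).$$

We show that $f_\gamma\le1$ for every geodesic $\gamma$. If $\gamma$ fails to cross one of the outer leaves, then $f_\gamma\le\frac12(\alpha+\alpha_0)<1$. Otherwise $\gamma$ crosses all three leaves, and we orient it so that $U(\xi_\pm)=\pm\mu\inner{\xi_\pm,\ee}$. Every unit tangent vector $v$ at $x\in\HH$ satisfies $\inner{v,\ee}^2\le1+\inner{x,\ee}^2$. So, with $x=\gamma(t)$,
$$f_\gamma(t)=\mu\inner{\gamma'(t),\ee}-U(x)\le\mu\sqrt{1+\inner{x,\ee}^2}-U(x).$$
The function $f_\gamma$ is convex between the crossing times and tends to zero at infinity. It is therefore enough to consider points $x$ on the leaves.

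If $x$ lies on an outer leaf, write $|\inner{x,\ee}|=\sinh h$, so that $U(x)=\mu\sinh h$. The normal $n_\pm$ of this leaf is a unit tangent vector at $x$. Hence $T\le\cosh h$, that is, $e^h\ge\mu$. Thus $f_\gamma(t)\le\mu e^{-h}\le1$.

If $x$ lies on the middle leaf, write $x=\cosh r\,p+\sinh r\,(H\ee-\rho\ee')/\mu$. Then $U(x)=\frac\alpha2\inner{x,n_--n_+}=H\cosh r$, and
$$f_\gamma(t)\le\sqrt{\rho^2+H^2\cosh^2r}-H\cosh r\le\mu-H=1 .$$
By \eqref{width}, $w(X)\le1$. Proposition \ref{lower}, applied to multiples of $X$, shows that equality holds.
\end{proof}

The three quantities in Theorem \ref{TH2} are positively homogeneous in $X$. The theorem therefore follows from Propositions \ref{zygmund}, \ref{upper}, \ref{lower} and \ref{extremal}.

\end{document}
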